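\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{bigthm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Step}[2]{\par\medskip\noindent\textbf{Step #1.} \textit{#2}\par\nopagebreak\smallskip}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PU}{\operatorname{PU}}
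\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tmax}{\mathscr T^{\max}}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\tS}{\widetilde\Sigma}

\title[A short proof of quantitative finiteness]{A short proof of quantitative finiteness for totally geodesic submanifolds of non-arithmetic ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Hu--Zhang: a smooth finite-volume non-arithmetic ball quotient $X$ of dimension $n\geq2$ has at most $C_n\Vol(X)$ maximal complex totally geodesic submanifolds. The main tool is a B\'ezout inequality for the leaves of a foliation by curves that lie in a divisor. The proof needs no positivity on toroidal compactifications, no descent on dimension, and no form of Ratner's theorem.
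\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and main result}
Fix $n\geq2$, and give the unit ball $\B^n\subset\C^n$ the complex hyperbolic metric with holomorphic sectional curvature $-1$. A torsion-free lattice $\Gamma\subset\PU(n,1)$ defines a smooth finite-volume ball quotient
\[
X:=\Gamma\backslash\B^n,
\]
which is called \emph{non-arithmetic} if $\Gamma$ is not an arithmetic lattice. All \emph{totally geodesic submanifolds} of $X$ in this paper are complex, connected, of positive dimension and properly immersed. Among those different from $X$, the ones that are maximal for inclusion form a set $\Tmax(X)$. We write $Y_S$ for the normalization of a totally geodesic submanifold $S$; it is again a smooth ball quotient.

Bader--Fisher--Miller--Stover and Baldi--Ullmo found two different proofs of the following fact.

\begin{theorem}[{\cite[Corollary 1.2]{BFMS}; \cite[Theorem 1.2.1]{BU}}]\label{thm:finite}
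If $X$ is non-arithmetic, then $\Tmax(X)$ is a finite set.
\end{theorem}

The first proof rests on homogeneous dynamics and superrigidity, as does the earlier work on real hyperbolic manifolds \cite{BFMSreal,MM}. The second rests on Hodge theory and an Ax--Schanuel theorem. Baldi--Urbanik \cite{BUr} later made the Hodge-theoretic approach algorithmic.

Hu--Zhang \cite{HZ} have recently bounded $\#\Tmax(X)$ linearly in the volume. Our purpose is to give a simpler proof of their result.

\begin{bigthm}[Hu--Zhang]\label{thm:main}
For each $n\geq2$ there are constants $C_n,C_n'>0$ such that, for all smooth finite-volume non-arithmetic ball quotients $X$ of dimension $n$,
\[
\#\Tmax(X)\leq C_n\Vol(X)
\quad\text{and}\quad
\sum_{S\in\Tmax(X)}\Vol(Y_S)\leq C_n'\Vol(X).
\]
\end{bigthm}

\noindent\textit{Remark.} We assume neither Theorem \ref{thm:finite} nor any statement from \cite{HZ}. The constants can be made explicit. In terms of the Euler characteristic, Remark \ref{rem:explicit} gives $\#\Tmax(X)\leq16^{n^2}|\chi(X)|$.

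\subsection{Outline of the proof}
We begin with the construction of Hu--Zhang. Let $Z$ be the projectivized tangent bundle of a finite cover of $X$. It is foliated by the lifts of complex geodesics. A Galois conjugate of the lattice carries a variation of Hodge structure \cite{BFMS,BU}. Its Wronskian along the leaves is a nonzero section $p$ of a line bundle on $Z$, and $p$ vanishes on all leaves tangent to a proper totally geodesic submanifold. Section \ref{sec:wronskian} reproves these properties along the lines of \cite[Proposition 2.9]{HZ}, with some shortcuts. For instance, the classical theorem on separately rational functions takes the place of an extension theorem of Koll\'ar.

\medskip
The main difficulty is to bound the size of the union $\Sigma$ of the leaves on which $p$ vanishes. This set is cut out by all derivatives of $p$ along the leaves, and there is no evident uniform bound on the number of derivatives needed. Hu--Zhang construct a uniformly very ample line bundle on a compactification of $Z$. They then descend through Nash transforms and control degrees by a tree of degenerating families. (For related descents and degree bounds in the theory of multiplicity estimates, see \cite{Bin,BD}.)

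We replace all of this by one observation, Lemma \ref{lem:local}. Consider a component $I$ of $\Sigma$ of codimension $c$, and the jet
\[
s=(p,p',\ldots,p^{(c-1)}),
\]
which is a section of a bundle $E$ of rank $c$. The zero set of $s$ may be much larger than $I$. Nevertheless, as $\tau\to\infty$, the graph of $\tau s$ accumulates on the whole of $E|_I$. By Stokes' theorem all these graphs have the same volume, and this bounds the volume of $\Sigma$; see Proposition \ref{prop:bezout}. Rescaling a graph in this way is MacPherson's graph construction. In the language of \cite[Chapters 5--6]{Fulton}, the observation is that $I$ is a distinguished variety of $s$.

\medskip
Only after this do we identify the components of $\Sigma$, for which \cite{HZ} uses Ratner's theorem. Since their volume is already known to be finite, Fatou's lemma is enough; see Proposition \ref{prop:components}. The principle that invariant submanifolds of finite volume are homogeneous goes back to Zeghib's work on algebraic Anosov flows \cite{Zeghib}. Mok \cite{MokGeo} studied Zariski closures of complex geodesics by a different geometric method. The last step, which removes the finite cover and applies the Gauss--Bonnet formula, is the same as in \cite{HZ}.

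\tableofcontents

\section{The Hodge-theoretic Wronskian}\label{sec:wronskian}
From now on $X=\Gamma\backslash\B^n$ is as in Theorem \ref{thm:main}. Subsections \ref{ss:prelim} and \ref{ss:galois} collect the known results that we use. The Wronskian is constructed in Subsection \ref{ss:wronskian}.

\subsection{Geometric and Hodge-theoretic preliminaries}\label{ss:prelim}

\subsubsection{Periodic subballs}
We regard $\B^n$ as the set of negative lines for a Hermitian form of signature $(n,1)$ on $\C^{n+1}$, and put $G:=\SU(n,1)$. A \emph{subball} is a nonempty intersection $B$ of $\B^n$ with a projective subspace of dimension $k$, where $1\leq k<n$. Let $\Gamma_B$ be its stabilizer in $\Gamma$.

We call $B$ \emph{periodic} if its distinct $\Gamma$-translates form a locally finite family, or equivalently if $\Gamma_B\backslash B\to X$ is proper. This notion does not change when $\Gamma$ is replaced by a subgroup of finite index. The totally geodesic submanifolds $S\subsetneq X$ are the images of the periodic subballs, and $Y_S=\Gamma_B\backslash B$. If $S$ is maximal, then $B$ is maximal among periodic subballs. The manifold $Y_S$ has finite volume \cite[Lemma 8.2]{BFMS}, and smooth finite-volume ball quotients are quasi-projective \cite{Mok}.

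\subsubsection{The tautological foliation}
Let $\pi:\tZ:=\PP(T_{\B^n})\to\B^n$ be the bundle of tangent lines, and put $N:=\dim\tZ=2n-1$. A point of $\tZ$ is a pair $(x,P)$, where $x\subset\C^{n+1}$ is a negative line and $P\supset x$ is a $2$-plane. The group $G$ acts transitively on $\tZ$ with compact stabilizers.

The planes $P$ that occur form an open set $\mathcal L\subset\Gr(2,\C^{n+1})$. The fibers of the submersion $\tZ\to\mathcal L$ are the leaves of the \emph{tautological foliation} $\mathscr F$. The map $\pi$ identifies the leaf over $P$ with the geodesic disk $\B^n\cap\PP(P)$.

The cotangent bundle $L$ of the leaves is the dual of the tautological subbundle of $\pi^*T_{\B^n}$, and so has an invariant Hermitian metric. Its Chern form $\omega$ is positive, because the ball has negative bisectional curvature. Thus $\omega$ is an invariant, and hence complete, K\"ahler form on $\tZ$. For a locally closed analytic subset $I$ of pure dimension $d$ in a manifold with K\"ahler form $\omega$, we write
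\[
\deg I:=\int_I\omega^d .
\]
This is $d!$ times the volume of $I$. For a subball $B$, the form $\omega$ restricts to the analogous form on $\PP(T_B)\subset\tZ$. By homogeneity, there are constants $v_k>0$ such that every smooth $k$-dimensional ball quotient $Y$ satisfies
\begin{equation}\label{eq:vk}
\deg\PP(T_Y)=v_k\Vol(Y).
\end{equation}

\subsubsection{Variations of Hodge structure}
By a VHS we mean a polarized complex variation of Hodge structure \cite[\S1]{Deligne}. On the universal cover, a VHS with polarization $Q$ is given by a holomorphic map to a period domain $D$. The points of $D$ are Hodge flags, $\SU(Q)$ acts transitively on $D$, and the map is \emph{horizontal}, that is, it satisfies Griffiths transversality. We use two standard theorems.
\begin{enumerate}
\item[(H1)] (Schwarz lemma \cite[\S9]{GS}.) There is an $\SU(Q)$-invariant Hermitian metric on $D$ for which no horizontal holomorphic map from the Poincar\'e disk to $D$ increases distances.
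\item[(H2)] (Semisimplicity \cite[\S\S1.12--1.13]{Deligne}; see also \cite[\S4.1]{LL}.) A VHS on a smooth quasi-projective variety is a direct sum of VHS with irreducible monodromy.
\end{enumerate}

\subsection{A Galois conjugate and its period map}\label{ss:galois}
Non-arithmeticity is used only through the next statement, which is drawn from \cite[Theorem 1.5]{BFMS} and \cite[\S4]{BU}.

\begin{proposition}\label{prop:vhs}
There are a lattice $\Gamma'\subset G$, projecting isomorphically onto a finite-index subgroup of $\Gamma$, and a field automorphism $\sigma$ of $\C$, such that the representation $\rho:\Gamma'\to\SL_{n+1}(\C)$, $\gamma\mapsto\sigma(\gamma)$, has the following properties:
\begin{enumerate}
\item[\textup{(i)}] $\tr\Ad\rho(\gamma)\neq\tr\Ad\gamma$ for some $\gamma\in\Gamma'$;
\item[\textup{(ii)}] both $\Gamma'$ and $\rho(\Gamma')$ are Zariski dense in $\SL_{n+1}(\C)$;
\item[\textup{(iii)}] $\rho$ is the monodromy of a VHS on $\Gamma'\backslash\B^n$ with at least two Hodge types.
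\end{enumerate}
\end{proposition}

\begin{proof}
Take for $\Gamma'$ a neat subgroup of finite index in the preimage of $\Gamma$ in $G$. By \cite[Theorem 1.5]{BFMS}, which relies on \cite{Simpson,EG}, the field generated by the numbers $\tr\Ad\gamma$ is a totally real number field. The same theorem says that $\Gamma'$ is arithmetic exactly when the associated algebraic group over this field is compact at every non-identity real embedding. We may therefore choose a non-identity embedding at which the group is noncompact, and extend it to $\sigma$. Then (i) holds and $\rho(\Gamma')$ is unbounded. The Borel density theorem gives (ii), since $\sigma$ preserves Zariski density.

The group $H^1(\Gamma',\mathfrak{sl}_{n+1}(\C))$ vanishes for the adjoint action, by Weil and Garland--Raghunathan \cite[Theorem 4.1.2]{BU}. This vanishing is also preserved by $\sigma$, so $\rho$ is locally rigid. A locally rigid Zariski dense representation of a quasi-projective fundamental group in $\SL_{n+1}(\C)$ underlies a VHS; see \cite[Lemma 4.5]{Simpson} and \cite[Lemma 10.13]{Mochizuki}. A VHS with a single Hodge type has unitary monodromy, so (iii) follows.
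\end{proof}

Let $\phi:\B^n\to D$ be the period map of this VHS, and put $G':=\SU(Q)\supset\rho(\Gamma')$. Since $\rho$ is irreducible, the Hodge types that occur are consecutive. Hence, for given $n$, there are only finitely many possibilities for $D$ up to isomorphism.

Let $F_x\subset\C^{n+1}$ be the smallest nonzero member of the flag $\phi(x)$. Its dimension $m$ satisfies $1\leq m\leq n$. Put
\[
W:=\textstyle\bigwedge^m\C^{n+1},\qquad r:=\dim W,\qquad \nu:=r(r-1)/2 .
\]
We obtain a $\rho$-equivariant holomorphic map
\[
\Phi:\B^n\longrightarrow\PP(W),\qquad x\longmapsto\textstyle\bigwedge^mF_x .
\]
The lines $\Phi(x)$ form a line bundle $A$ on $\B^n$. It carries a Hermitian metric, because $Q$ is definite on $F_x$.

\subsection{The Wronskian section}\label{ss:wronskian}
Recall the \emph{Wronskian criterion}: if the values of a holomorphic map $a$ from a disk to a vector space span a subspace of dimension $b$, then $a\wedge a'\wedge\cdots\wedge a^{(b-1)}\not\equiv0$.

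Fix a volume element on $W$. Let $a$ be a local frame of $\pi^*A$, viewed as a $W$-valued function, and let $t$ be a local coordinate along the leaves. Define
\begin{equation}\label{eq:p}
p:=\det\bigl(a,\partial_ta,\ldots,\partial_t^{r-1}a\bigr)\,(dt)^{\nu}\otimes a^{-r}.
\end{equation}
Replacing $a$ by $fa$ and $\partial_t$ by $g\partial_t$ multiplies the determinant by $f^rg^\nu$. So $p$ is a global holomorphic section of
\[
M:=L^{\nu}\otimes\pi^*A^{-r}.
\]
Since $\rho(\Gamma')$ preserves the volume element, $M$ and $p$ descend to $Z:=\Gamma'\backslash\tZ$. By the criterion, $p$ vanishes on a leaf if and only if $\Phi$ maps the corresponding geodesic disk into a hyperplane.

\begin{proposition}[cf. \cite{HZ}]\label{prop:wronskian}
The section $p$ vanishes on $\PP(T_B)$ for every periodic subball $B$, but it is not identically zero.
\end{proposition}

\begin{proof}
We treat the two assertions in turn.

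\Step{1}{Vanishing.}
Write $B=\B^n\cap\PP(V)$. The group $\rho(\Gamma'_B)$ preserves $\sigma(V)$, so it is reducible. By (H2), the VHS on $\Gamma'_B\backslash B$ is a direct sum of two nonzero VHS. Thus $\C^{n+1}=V_1\oplus V_2$ with $V_1,V_2\neq0$, where
\[
F_x=(F_x\cap V_1)\oplus(F_x\cap V_2)\qquad(x\in B)
\]
and $i:=\dim(F_x\cap V_1)$ is constant. Hence $\Phi(B)\subset\PP(\bigwedge^iV_1\otimes\bigwedge^{m-i}V_2)$. This is a proper subspace of $\PP(W)$, because $1\leq m\leq n$. Therefore $p$ vanishes on all leaves in $\PP(T_B)$.

\Step{2}{Nonvanishing.}
Assume that $p\equiv0$. For distinct $x,y\in\B^n$, let $\Psi(x,y)\subset W$ be the span of $\Phi$ on the geodesic disk through $x$ and $y$. The maximal dimension $b$ of these subspaces satisfies $0<b<r$. View $\B^n$ in $\C^n$, lift $\Phi$ to a holomorphic map $a:\B^n\to W\setminus\{0\}$, and put
\[
w(x,v):=a(x)\wedge\partial_va(x)\wedge\cdots\wedge\partial_v^{b-1}a(x)\qquad(v\in\C^n).
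\]
This is a homogeneous polynomial in $v$, and $w\not\equiv0$ by the criterion. On a dense open set of pairs, the Pl\"ucker coordinates of $\Psi$ are given by
\[
\Psi(x,y)=[w(x,y-x)]=[w(y,y-x)].
\]
The first expression is rational in $y$, and the second is rational in $x$. By Hurwitz's theorem \cite[Chapter IX, \S5]{BM}, a holomorphic function on a product of two domains is rational if it is rational on each factor separately. We apply this to ratios of Pl\"ucker coordinates on a small product of polydisks. It follows that $\Psi$ extends to a rational map $\PP^n\times\PP^n\dashrightarrow\Gr(b,W)$.

Consider the algebraic group
\[
H:=\bigl\{(g,g')\in\PGL_{n+1}\times\PGL_{n+1}\ \big|\ \Psi(gx,gy)\equiv g'\Psi(x,y)\bigr\}.
\]
It contains every pair $(\gamma,\rho(\gamma))$, so it surjects onto both factors by Proposition \ref{prop:vhs}(ii). The kernel of the first projection is therefore a normal subgroup of the simple group $\PGL_{n+1}$. This kernel fixes the general subspace $\Psi(x,y)$, and $W$ is irreducible, so the kernel is trivial. Hence $H$ is the graph of an automorphism of the algebraic group $\PGL_{n+1}$. Every automorphism preserves $\tr\Ad$, which contradicts Proposition \ref{prop:vhs}(i).
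\end{proof}

\section{A B\'ezout inequality for leaves}\label{sec:bezout}
This section bounds the volume of the union of the leaves contained in a divisor. Subsections \ref{ss:local} and \ref{ss:graphs} concern an arbitrary foliation by curves. Subsection \ref{ss:uniform} applies the result to the Wronskian.

\subsection{Limits of rescaled jets}\label{ss:local}

\begin{lemma}\label{lem:local}
Let $U\subset\C^c$, $c\geq1$, be a neighborhood of $0$, and let $\Delta$ be the unit disk. Let $f(u,t)$ be holomorphic on $U\times\Delta$, and assume that $f(u,\cdot)\equiv0$ if and only if $u=0$. Put
\[
s:=(f,\partial_tf,\ldots,\partial_t^{c-1}f).
\]
Then for each $t$ outside a discrete subset of $\Delta$, there is a nonempty open set of vectors in $\C^c$ that have the form
\[
\lim_{\tau\to+\infty}\tau\,s(u_\tau,t)\qquad\text{with }u_\tau\to0 .
\]
\end{lemma}

\begin{proof}
Write $f=\sum_jf_j(u)t^j$. After shrinking $U$, the ideal sheaf $\mathfrak a$ generated by all the $f_j$ is generated by finitely many of them, say $f_0,\ldots,f_l$. Its zero set is $\{0\}$. Let $\mu:U'\to U$ be the normalized blow-up of $\mathfrak a$, that is, the normalization of the closure in $U\times\PP^l$ of the graph of $[f_0:\cdots:f_l]$.

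The ideal $\mathfrak a\OO_{U'}$ is locally principal, so $\mu^{-1}(0)$ has pure dimension $c-1$. By construction, $\mu^{-1}(0)\to\PP^l$ has finite fibers. Since a normal space is smooth in codimension one, there are coordinates $(y,\zeta)\in\C^{c-1}\times\C$, centered at a general point of $\mu^{-1}(0)$, such that $\mathfrak a\OO_{U'}=(\zeta^d)$ for some $d\geq1$ and $\{\zeta=0\}\to\PP^l$ is an immersion. Then
\begin{equation}\label{eq:leading}
f(\mu(y,\zeta),t)=\zeta^d\bigl(q(y,t)+\zeta\,q_1(y,\zeta,t)\bigr)
\end{equation}
with $q$ and $q_1$ holomorphic.

The immersion is given by the first $l+1$ Taylor coefficients of $q(y,\cdot)$. Therefore the $c$ functions of $t$
\[
q(0,t),\quad \partial_{y_1}q(0,t),\quad\ldots,\quad\partial_{y_{c-1}}q(0,t)
\]
are linearly independent, and their Wronskian vanishes only on a discrete set. This Wronskian is the Jacobian determinant at $(1,0)$ of the map
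\[
\theta_t:(\alpha,y)\longmapsto\alpha\cdot\bigl(q,\partial_tq,\ldots,\partial_t^{c-1}q\bigr)(y,t)\in\C^c.
\]
For $t$ outside the discrete set, the image of $\theta_t$ thus contains a nonempty open set. Finally, put $u_\tau:=\mu\bigl(y,(\alpha/\tau)^{1/d}\bigr)$, with any choice of root. Then $u_\tau\to0$, and \eqref{eq:leading} gives $\tau s(u_\tau,t)\to\theta_t(\alpha,y)$.
\end{proof}

\begin{remark}
The lemma does not claim that $s$ cuts out the leaf $u=0$. For $c=2$ and $f=(u_2-tu_1)^d$, all $t$-derivatives of order less than $d$ vanish on the surface $u_2=tu_1$.
\end{remark}

\subsection{Volumes of graphs}\label{ss:graphs}
We use two classical theorems.
\begin{enumerate}
\item[(A1)] (Gaffney \cite{Gaffney}.) Let $\eta$ be a smooth form of degree $d-1$ on a complete oriented Riemannian $d$-manifold. If $\eta$ and $d\eta$ are integrable, then $\int d\eta=0$.
\item[(A2)] (Bishop \cite{Bishop}; see \cite[\S\S15.5 \& 16.1]{Chirka}.) Let $V_j$ be closed analytic subsets of pure dimension $N$ in a K\"ahler manifold, of volume at most $v$. Then a subsequence converges to a closed analytic subset $V$ of pure dimension $N$ (or empty) and of volume at most $v$. In particular, $V$ contains all limits of points of this subsequence.
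\end{enumerate}

In this subsection, $(Z,\omega)$ is any connected complete K\"ahler manifold of dimension $N$ and finite volume. It is equipped with a nonsingular holomorphic foliation by curves, and with a holomorphic section $p\not\equiv0$ of a line bundle $M$.

Let $\Sigma$ be the union of the leaves on which $p$ vanishes identically. In a flow box with transverse coordinates $u$ and leaf coordinate $t$, write $p=\sum_j p_j(u)t^j$. There $\Sigma$ is the common zero set of the $p_j$, so $\Sigma$ is a proper closed analytic subset of $Z$. For $1\leq c<N$, let $\Sigma_c$ be the set of smooth points of $\Sigma$ at which its codimension is $c$.

Let $E$ be the holomorphic bundle of $(c-1)$-jets of sections of $M$ along the leaves. It has rank $c$, and in a flow box it is trivialized by $(f,\partial_tf,\ldots,\partial_t^{c-1}f)$. The jet of $p$ is a holomorphic section $s$ of $E$.

\begin{proposition}\label{prop:bezout}
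Suppose that $E$ has a Hermitian metric, with Chern connection $\nabla$ and curvature $\Theta$, for which $s$, $\nabla s$ and $\Theta$ are bounded. Let $\kappa\geq0$ satisfy $\frac{i}{2\pi}\langle\Theta e,e\rangle\leq\kappa|e|^2\omega$ for all $e\in E$. Then
\[
\binom Nc\deg\Sigma_c\leq(\kappa+1)^N\deg Z .
\]
\end{proposition}

\begin{proof}
Write $dd^c=\frac i{2\pi}\partial\bar\partial$. On the total space of $E$, consider the closed form
\[
\Omega:=(\kappa+1)\omega+dd^c\log(1+|e|^2).
\]
The connection splits the tangent space at $e\in E_z$ as $T_zZ\oplus E_z$. In a holomorphic frame that is normal at $z$, one computes
\begin{equation}\label{eq:Omega}
\Omega=(\kappa+1)\omega-\frac{\frac{i}{2\pi}\langle\Theta e,e\rangle}{1+|e|^2}+\omega_{\mathrm{FS}}\ \geq\ \omega+\omega_{\mathrm{FS}},
\end{equation}
where $\omega_{\mathrm{FS}}$ is the Fubini--Study form of $E_z$, with $\int_{E_z}\omega_{\mathrm{FS}}^c=1$. In particular, $\Omega$ is K\"ahler.

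\Step{1}{The graphs have constant volume.}
For $\tau=1,2,\ldots$, let $V_\tau\subset E$ be the graph of $\tau s$. Put $\omega_0:=(\kappa+1)\omega$, $\psi:=\log(1+\tau^2|s|^2)$ and $\omega_\tau:=\omega_0+dd^c\psi$. Then $(\tau s)^*\Omega=\omega_\tau$, and
\[
\omega_\tau^N-\omega_0^N=d\eta,\qquad
\eta:=d^c\psi\wedge\sum_{j=0}^{N-1}\omega_\tau^j\wedge\omega_0^{N-1-j}.
\]
For fixed $\tau$, the hypotheses make $d\psi$ and $dd^c\psi$ bounded. So $\eta$ and $d\eta$ are bounded, and hence integrable. By (A1),
\[
\int_{V_\tau}\Omega^N=(\kappa+1)^N\deg Z .
\]
By (A2), a subsequence of the $V_\tau$ converges to an analytic set $V\subset E$ with $\int_V\Omega^N\leq(\kappa+1)^N\deg Z$.

\Step{2}{The limit contains $E|_{\Sigma_c}$.}
Near a point of $\Sigma_c$, choose a flow box with coordinates $(u,u',t)$, where $u\in\C^c$ and $\Sigma=\{u=0\}$. Apply Lemma \ref{lem:local} to $p$ with $u'$ fixed. It shows that $V\cap E_z$ has nonempty interior in $E_z$ for a dense set of points $z\in\Sigma_c$. As $V$ is analytic, it contains these fibers $E_z$. As $V$ is closed, it contains the $N$-dimensional manifold $E|_{\Sigma_c}$. Now \eqref{eq:Omega} and integration over the fibers give
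\[
\binom Nc\deg\Sigma_c\leq\int_{E|_{\Sigma_c}}\Omega^N\leq\int_V\Omega^N\leq(\kappa+1)^N\deg Z .\qedhere
\]
\end{proof}

\subsection{Uniform bounds for the Wronskian}\label{ss:uniform}
For the rest of the paper, $Z=\Gamma'\backslash\tZ$, the section $p$ is the Wronskian \eqref{eq:p}, and $\Sigma$ and $\Sigma_c$ are the associated sets.

\begin{corollary}\label{cor:degree}
There is a constant $K_n$, depending only on $n$, such that $\deg\Sigma_c\leq K_n\deg Z$ for $1\leq c<N$.
\end{corollary}

\begin{proof}
Let $\delta$ denote covariant $(1,0)$-differentiation along the leaves, with respect to the Chern connections of $M$ and $L$. For a local holomorphic section $f$ of $M$, the section $\delta^jf$ of $M\otimes L^j$ is $\partial_t^jf$ plus terms of lower order. Hence
\begin{equation}\label{eq:metric}
\sum_{j=0}^{c-1}|\delta^jf|^2
\end{equation}
defines a Hermitian metric on $E$. By Proposition \ref{prop:bezout}, it suffices to bound $|s|$, $|\nabla s|$ and $|\Theta|$ on $\tZ$ in terms of $n$.

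On $\tZ$, the Hermitian bundle $E$ and the section $s$ are built from the map $\phi$ alone. The construction makes sense for any germ of a holomorphic map to $D$. It is compatible with replacing $\phi$ by $g'\circ\phi\circ g^{-1}$, where $(g,g')\in G\times G'$. Fix $z_0\in\tZ$ above $0\in\B^n$, and fix $o\in D$. By transitivity, it is enough to bound the three norms at $z_0$, uniformly over all horizontal holomorphic maps $\phi:\B^n\to D$ with $\phi(0)=o$.

The norms at $z_0$ are continuous functions of finitely many Taylor coefficients of $\phi$ at $0$. By (H1), applied to the geodesic disks through $0$, all these maps send a fixed neighborhood of $0$ into a fixed bounded coordinate chart at $o$. The Cauchy estimates then bound the coefficients. The resulting bound depends only on $n$, $D$ and $c$, and for each $n$ there are finitely many pairs $(D,c)$.
\end{proof}

\section{Invariant subvarieties of finite volume}\label{sec:components}
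Let $\tS$ and $\tS_c$ be the preimages of $\Sigma$ and $\Sigma_c$ in $\tZ$. We now determine the components of $\tS$. The argument uses only that $\Sigma$ is a proper analytic union of leaves and that each $\Sigma_c$ has finite volume.

\begin{proposition}\label{prop:components}
Every irreducible component of $\tS$ equals $\PP(T_B)$ for some periodic subball $B$.
\end{proposition}

\begin{proof}
Fix $c$ with $\tS_c\neq\varnothing$. Since $\tS$ is a union of fibers of the submersion $\tZ\to\mathcal L$, the set $\tS_c$ is the preimage of a $\Gamma'$-invariant locally closed complex submanifold $\mathcal M\subset\mathcal L$. For $P\in\mathcal L$, let $\SU(P)\simeq\SU(1,1)$ be the subgroup of $G$ that fixes $P^\perp$ pointwise.

\Step{1}{The tangent space $T_P\mathcal M$ is invariant under $\SU(P)$.}
Fix $(x_0,P_0)\in\tZ$, with stabilizer $K_0$. Choose a left-invariant, right $K_0$-invariant metric on $G$ for which $G\to G/K_0=\tZ$ is a Riemannian submersion. The submanifold
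\[
R:=\Gamma'\backslash\{g\in G\mid gP_0\in\mathcal M\}\subset\Gamma'\backslash G
\]
is a $K_0$-bundle over $\Sigma_c$, so it has finite volume by Corollary \ref{cor:degree}. It is invariant under right multiplication by $\SU(P_0)$.

Identify all tangent spaces of $\Gamma'\backslash G$ with the Lie algebra $\mathfrak g$ by left translation. Right multiplication by $h$ then has differential $\Ad(h^{-1})$. For $y\in R$, let $\xi_y\in\bigwedge^{\dim R}\mathfrak g$ be the unit multivector of $T_yR$, defined up to sign. If $(h_t)$ is a unipotent one-parameter subgroup of $\SU(P_0)$, the change of variables formula gives
\[
\int_R\bigl|\Ad(h_{-t})\xi_y\bigr|\,dy=\Vol(R)<\infty\qquad(t\in\mathbb R).
\]
The function $t\mapsto\Ad(h_{-t})\xi_y$ is a polynomial, so it is constant or tends to infinity. By Fatou's lemma it is constant for almost every $y$, and by continuity for every $y$.

The unipotent subgroups generate $\SU(P_0)$, so $T_yR\subset\mathfrak g$ is invariant under $\Ad\SU(P_0)$. For $y=\Gamma'g$, the equivariant surjection $\mathfrak g\to T_{P_0}\mathcal L$ maps $T_yR$ onto $g^{-1}T_{gP_0}\mathcal M$. This proves the claim for $P=gP_0$.

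\Step{2}{Locally, $\tS_c$ coincides with some $\PP(T_B)$.}
We have $T_P\mathcal L=\Hom(P,P^\perp)$, and $\SU(P)$ spans $\operatorname{End}(P)$ over $\C$. By Step 1, the complex subspace $T_P\mathcal M$ is therefore $\Hom(P,P')$ for some subspace $P'\subset P^\perp$. Put $k:=\dim P'+1$. Then $\dim\tS_c=2k-1$, so $k$ does not depend on $P$, and $1\leq k<n$. The differential of $\pi|_{\tS_c}$ at $(x,P)$ has image $\Hom\bigl(x,(P\oplus P')/x\bigr)$. Its rank is thus constant and equal to $k$.

By the constant rank theorem, each $(x,P)\in\tS_c$ has a neighborhood $O$ in $\tS_c$ whose image $Y:=\pi(O)$ is a $k$-dimensional complex submanifold of $\B^n\subset\C^n$. The set $O$ contains the germ of the leaf through each of its points, so $Y$ contains the corresponding germs of lines. In particular $O\subset\PP(T_Y)$. Both sides have dimension $2k-1$, so $O$ is open in $\PP(T_Y)$.

Hence $Y$ contains the germs at $x$ of the lines in a nonempty open set of directions of $T_xY$. If a holomorphic function vanishes on $Y$ near $x$, then each homogeneous term of its Taylor series at $x$ vanishes in these directions, and so on all of $T_xY$. Consequently $Y$ agrees near $x$ with the subball $B:=\B^n\cap(x+T_xY)$, and $\tS_c$ agrees near $(x,P)$ with $\PP(T_B)$. (This is the classical argument that a $k$-fold with a $(2k-2)$-dimensional family of lines is linear; cf.\ \cite{Segre}.)

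\Step{3}{Periodicity.}
Each irreducible component of $\tS$ meets some $\tS_c$. By Step 2 and the identity principle, it equals $\PP(T_B)$ for a subball $B$. The components of an analytic set form a locally finite family, and those of $\tS$ are permuted by $\Gamma'$. Since $\pi$ is proper, the $\Gamma'$-translates of $B$ form a locally finite family as well.
\end{proof}

\begin{corollary}\label{cor:maximal}
If $B$ is a maximal periodic subball, then $\PP(T_B)$ is an irreducible component of $\tS$.
\end{corollary}

\begin{proof}
The connected manifold $\PP(T_B)$ is a union of leaves, so it lies in $\tS$ by Proposition \ref{prop:wronskian}. It is therefore contained in a component $\PP(T_{B'})$ with $B'$ periodic. Then $B\subset B'$, and maximality forces $B=B'$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}
It remains to pass from $\Gamma'$ to $\Gamma$, and from volume to cardinality.

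\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $1\leq k<n$ and put $c:=2(n-k)$. Let $I_k\subset\tZ$ be the union of the sets $\PP(T_B)$, where $B$ runs over the subballs whose image in $X$ is a $k$-dimensional member of $\Tmax(X)$. This set is $\Gamma$-invariant. By Corollary \ref{cor:maximal}, it is a union of components of $\tS$ of codimension $c$, so it lies in $\tS_c$ up to a null set. Corollary \ref{cor:degree} gives
\[
\deg(\Gamma'\backslash I_k)\leq K_n\deg(\Gamma'\backslash\tZ).
\]
Dividing by $[\Gamma:\Gamma']$, we obtain the same inequality for $\Gamma$. Distinct components of $I_k$ meet in null sets, so by \eqref{eq:vk} this inequality reads
\[
v_k\sum_{\substack{S\in\Tmax(X)\\ \dim S=k}}\Vol(Y_S)\leq K_nv_n\Vol(X).
\]
Summation over $k$ proves the second inequality of the theorem.

For $\dim S=k$, the Gauss--Bonnet formula \cite[pp.~719--720]{HP} gives
\[
\Vol(Y_S)=\frac{(4\pi)^k}{(k+1)!}\,|\chi(Y_S)|\geq\frac{(4\pi)^k}{(k+1)!}.
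\]
The first inequality of the theorem therefore follows from the second.
\end{proof}

\begin{remark}[An explicit constant]\label{rem:explicit}
Replace \eqref{eq:metric} by $\sum_j\varepsilon^{2j}|\delta^jf|^2$. Then $f\mapsto(\varepsilon^j\delta^jf)_j$ is a smooth isometry from $E$ onto $E_0:=\bigoplus_{j<c}M\otimes L^j$. The order of vanishing filters $E$ by holomorphic subbundles with quotients $M\otimes L^j$. Hence $\bar\partial_E-\bar\partial_{E_0}$ is strictly triangular, with entries $\varepsilon^{j-i}\beta_{ji}$ for $j>i$, where the $\beta_{ji}$ do not depend on $\varepsilon$. The proof of Corollary \ref{cor:degree} bounds the $\beta_{ji}$ and their covariant derivatives. So $\Theta=\Theta_{E_0}+O(\varepsilon)$ uniformly.

The Hodge line bundle $A$ is semipositive \cite[\S7]{Griffiths}, so the Chern form of $M\otimes L^j$ is at most $(\nu+j)\omega$. We may thus take $\kappa=\nu+c-1+O(\varepsilon)$ in Proposition \ref{prop:bezout}. Let $\varepsilon\to0$. Since $\nu+c\leq4^n$ and $\binom Nc\geq N$, we get $\sum_c\deg\Sigma_c\leq4^{nN}\deg Z$. Finally, Hirzebruch proportionality with $\PP^k$ turns \eqref{eq:vk} into $\deg\PP(T_Y)=\frac1{k+1}\binom{2k}{k}|\chi(Y)|$, which lies between $1$ and $4^k|\chi(Y)|$. The proof above now yields
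\[
\#\Tmax(X)\leq4^{nN+n}|\chi(X)|=16^{n^2}|\chi(X)| .
\]
\end{remark}

\end{document}
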